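\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Hyperelliptic and trigonal reduction]{Hyperelliptic and trigonal
reduction of modular curves via Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

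\begin{document}

\begin{abstract}
Let $X_\Delta(N)$ be a modular curve between $X_1(N)$ and $X_0(N)$. Derickx
and Najman found all cases in which its gonality drops to $2$ or to $3$ modulo
a prime $p\nmid N$. Their proof uses the classification of imaginary quadratic
fields of small class number and machine computations with canonical ideals.

We give a proof that needs neither. Above a small genus, a map of degree $2$
or $3$ must be compatible with the Hecke correspondence at $2$. For odd $p$
this forces the map to lift to characteristic $0$. The curves of small genus
are then treated by hand.
\end{abstract}

\maketitle

\section{Introduction}

For a curve $X$ over a field $k$, let $\gon_kX$ be the smallest degree of a
non-constant function in $k(X)$. We consider the \emph{intermediate modular
curves} $X_\Delta(N)=X_1(N)/\Delta$, where
$\Delta\le(\Z/N\Z)^\times/\dia{-1}$ acts by diamond operators.

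Over $\C$, the hyperelliptic $X_0(N)$ were found by Ogg \cite{Ogg} and the
trigonal ones by Hasegawa and Shimura \cite{HS}. The other $X_\Delta(N)$ are
treated in \cite{IM,JKS,JK}. The gonality cannot increase under reduction
modulo a prime $p\nmid N$, but it can drop. Poonen \cite{Poonen} gave lower
bounds for it that depend on $p$. Derickx and Najman \cite{DN} dealt with
gonality $2$ and $3$ for all $p$ at once. Their main result consists of the
following two statements.

\begin{theorem}\label{t1}
For a prime $p\nmid N$, the relation
$2=\gon_{\Fbar_p}X_\Delta(N)<\gon_\C X_\Delta(N)$ holds exactly when $N=37$,
$\Delta=\dia4$ and $p=2$.
\end{theorem}

\begin{theorem}\label{t2}
For a prime $p\nmid N$, the relation
$3=\gon_{\Fbar_p}X_\Delta(N)<\gon_\C X_\Delta(N)$ holds exactly when
$X_\Delta(N)=X_0(73)$ and $p=2$.
\end{theorem}

The proof in \cite{DN} bounds the class number $h(-4N)$, and then bounds $N$
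by the solution of the class number problem \cite{Watkins}. For each surviving
curve, the possible $p$ are read off from Smith normal forms of matrices
attached to the canonical ideal, which are found by computer.

We reprove both theorems without these two tools. (The further results of
\cite{DN}, on plane quintics and on fields of definition, are not considered
here.) The main idea is the following. Let $p$ be odd and let $f$ have degree
$2$ or $3$. Unless the genus is small, the Castelnuovo--Severi inequality shows
that the symmetric functions in the values of $f$ at the $2$-isogenous points
are rational functions of $f$. All zeros of $f$ then behave alike under
$2$-isogenies. At a cusp, the isogeny $q\mapsto q^2$ doubles the order of
vanishing, and away from the cusps such doubling cannot go on forever. This
produces fibres of $f$ that consist of cusps, and the Manin--Drinfeld theorem
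lifts $f$ to characteristic $0$.

We are left with genus at most $5$ in Theorem \ref{t1} and at most $16$ in
Theorem \ref{t2}. For $p=2$, Ogg's count of supersingular points gives a
similar bound. A finite case analysis remains, most of which consists in
counting fixed points. Its numerical input is the genus formula and the class
numbers of some given small discriminants. For Theorem \ref{t2} we also use
nine Fourier coefficients of the cusp forms of four levels, which are printed
in the appendix.

Several ingredients have precedents. Kenku and Momose \cite{KeMo}, Baker and
Hasegawa \cite{BH}, and Dose, Lido and Mercuri \cite{DLM} use gonality to make
an automorphism commute with a Hecke correspondence, and then study its effect
on the cusps. Lemma \ref{rigid} is an analogue for maps to $\PP^1$. Bounding
fixed points by the gonality is standard (see \cite[Lemma 3.5]{BH}) and is also
the first step in \cite{DN}. Lemma \ref{quadric} is a form of the classical
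fact that a quadric through a trigonal canonical curve contains its trisecants.

\section{Background and notation}

Fix a prime $p\nmid N$ and put $k=\Fbar_p$. The curve $X=X_\Delta(N)$ is smooth
and proper over $\Z[1/N]$, and its cusps are finite \'etale over this ring
\cite{KM}. Its other points classify pairs $(E,P)$, with $P$ of order $N$ taken
up to $\Delta$. Let $g$ be the genus of $X$, let $\mu$ be the degree of
$j\colon X\to\PP^1$, and let $A$ be the group of diamond operators of $X$, so
that $X/A=X_0(N)$.

We write $[N,n]$ for the curve of level $N$ with $\#A=n$. This will always
determine $\Delta$, except that $[24,2]$ stands for either of two curves of
genus $3$. The curve in Theorem \ref{t1} is $[37,2]$. Our lists of curves of
small genus come from the genus formula \cite[Theorem 1.1]{JK}; see the tables
in \cite{JK,CP}.

An automorphism of $X$ is \emph{modular} if it is induced by a matrix in
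$\mathrm{GL}_2^+(\Q)$. Such automorphisms permute the cusps. An example is the
Fricke involution $w=w_N$, which acts on $A$ by inversion. For $g\ge2$,
automorphisms specialize injectively to $X_k$.

For an automorphism $\sigma\ne1$, let $\nu(\sigma)$ be the number of its
complex fixed points. This is the intersection number of its graph with the
diagonal. The fixed points on $X_k$ are the reductions of the complex ones, and
there are $\nu(\sigma)$ of them counted with multiplicity. The multiplicities
are $1$ if $\sigma$ has order prime to $p$, and at least $2$ if it has order
$p$. If $\sigma$ normalizes $B\le A$ and induces $\bar\sigma\ne1$ on $X/B$,
then
\begin{equation}\label{mean}
\sum_{b\in B}\nu(b\sigma)=\#B\cdot\nu(\bar\sigma).
\end{equation}
For $N>4$, the number of fixed points of $w$ on $X_0(N)$ is
\begin{equation}\label{fricke}
\nu(N)=h(-4N)+h(-N),
\end{equation}
where the second term is present only for $N\equiv3\pmod4$ \cite{Ogg}.

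Throughout, $d\in\{2,3\}$. Let $f\in k(X)$ have degree $d$, and let $X_k\to X'$
be a map of degree $m$ to a curve of genus $g'$. Since $d$ is prime, the
Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{St} says that
\begin{equation}\label{CS}
k(X')\subseteq k(f)\qquad\text{or}\qquad g\le mg'+(d-1)(m-1).
\end{equation}
If $g\ge2d-1$, it follows that $k(f)$ is the only rational subfield of index
$d$. Every automorphism of $X_k$ then acts on the target $\PP^1$ of $f$, and
one that fixes $f$ has order $1$ or $d$.

\section{Bounds for curves of gonality two and three}

We call a fibre of a function \emph{cuspidal} if all its points are cusps.

\begin{definition}
A function $f\in k(X)$ of degree $d$ is \emph{exceptional} if $g\ge2d-1$ and
\begin{itemize}
\item[(E1)] $f$ is not fixed by any non-trivial diamond operator, nor, if
$d=2$, by any non-trivial modular automorphism;
\item[(E2)] either $p=2$, or $f$ has at most one cuspidal fibre.
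\end{itemize}
\end{definition}

\begin{lemma}\label{lift}
If $d=\gon_kX<\gon_\C X$, then every $f\in k(X)$ of degree $d$ is exceptional.
\end{lemma}

\begin{proof}
The bound $\gon_\C X\le(g+3)/2$ gives $g\ge2d-1$. Suppose that a modular
$\sigma\ne1$ fixes $f$. Then $\sigma$ has order $d$, and
$1+\sigma+\dots+\sigma^{d-1}$ kills the Jacobian of $X_k$, hence also that of
$X_\C$. So $X_\C/\sigma$ has genus $0$, contradicting $\gon_\C X>d$.

Suppose that $p$ is odd and $f$ has two cuspidal fibres. Lift them to cuspidal
divisors $D_1\ne D_2$ over the Witt ring $W(k)$. The class of $D_1-D_2$ is
torsion by the Manin--Drinfeld theorem \cite{Dr}, and it reduces to $0$. For
odd $p$, reduction is injective on the torsion points of an abelian scheme over
$W(k)$ \cite[Appendix]{Katz}. Hence $D_1\sim D_2$, and again $\gon_\C X\le d$.
\end{proof}

\subsection{Hecke correspondences}
Let $\ell\ne p$ be a prime. Denote by $X^{(\ell)}$ the modular curve of triples
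$(E,P,C)$, where $C\not\subseteq\dia P$ is a subgroup of order $\ell$. The maps
$\alpha,\beta\colon X^{(\ell)}\to X$ that send a triple to $(E,P)$ and to
$(E/C,P)$ have degree $m=\ell+1$ if $\ell\nmid N$, and $m=\ell$ otherwise. For
$f\in k(X)$ put
\[
\Phi_f(s)=\Nm_\alpha(s-f\circ\beta)=\prod_C\bigl(s-f(E/C,P)\bigr)\in k(X)[s],
\qquad T_\ell f=\Tr_\alpha(f\circ\beta).
\]

\begin{lemma}\label{rigid}
Let $f\in k(X)$ be non-constant. If $\Phi_f\in k(f)[s]$, then the fibre of $f$
through the cusp $0$ is cuspidal.
\end{lemma}

\begin{proof}
The hypothesis is invariant under M\"obius transformations of $f$, so assume
that $f$ vanishes at this cusp. Consider embeddings of $k(X)$ into a Laurent
series field over $k$, with valuation $v$, such that $v(f)>0$. The restriction
of $v/v(f)$ to $k(f)$ is always the $f$-adic valuation. By the Newton polygon,
the numbers $v(r)/v(f)$, for $r$ a root of $\Phi_f$, do not depend on the
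embedding.

The cusp $0$ gives the embedding defined by $(\Tate(q^N),q)$. The quotient of
this pair by $\mu_\ell$ is obtained by substituting $q^\ell$ for $q$. So one of
the numbers $v(r)/v(f)$ equals $\ell$.

For a non-cuspidal zero $x=(E,P)$ of $f$, let $(\mathcal E,\mathcal P)$ be its
universal deformation over $k[[t]]$, and put
$\lambda(x)=v(f(\mathcal E,\mathcal P))>0$. Suppose that such zeros exist, and
choose $x$ with $\lambda(x)$ maximal. As $\ell\neq p$, the group
$\mathcal E[\ell]$ is constant and each $\mathcal E/C$ is a universal
deformation of $E/C$. The roots of $\Phi_f$ are the series
$f(\mathcal E/C,\mathcal P)$, and one of them has valuation $\ell\lambda(x)$.
The corresponding point $x'=(E/C,P)$ is a zero of $f$ with
$\lambda(x')=\ell\lambda(x)$, a contradiction.
\end{proof}

\begin{proposition}\label{main}
Let $p$ be odd and let $f\in k(X)$ be exceptional of degree $d$.
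\begin{itemize}
\item[a)] We have $g\le(d-1)(3d-1)$, and $g\le(d-1)(2d-1)$ if $N$ is even.
\item[b)] If $X=Y^{(\ell)}$ for an intermediate modular curve $Y$ of level
prime to $\ell$, then $Y$ has genus less than $d-1$.
\end{itemize}
\end{proposition}

\begin{proof}
First we claim that, if the fibre through $0$ is cuspidal, then $X=X_0(N)$ with
$N$ an odd prime power. Otherwise the cusp $0$ has at least four images under
modular automorphisms. To see this, use $A$ and $w$ if $A\ne1$. On $X_0(N)$,
use the Atkin--Lehner involutions if $N$ is not a prime power, and use $w$ and
$\tau\mapsto\tau+\frac12$ if $N$ is a power of $2$. The fibres through these
images are all cuspidal. There are at least two of them, contrary to (E2).

a) Take $\ell=2$ and suppose that $g>(d-1)(md-1)$. For $a\in k$ the function
$\Phi_f(a)$ has degree at most $md$, so it lies in $k(f)$ by \eqref{CS}. Hence
$\Phi_f\in k(f)[s]$, and the fibre through $0$ is cuspidal by Lemma
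\ref{rigid}. By the claim, $X=X_0(N)$ with $N$ odd.

By (E2), this fibre is stable under $w$, so it contains $\infty$. Since $w$
moves $f$, we may arrange that it is the polar fibre and that $f\circ w=-f$.
The pole of
\[
T_2f=f(q^2)+f(q^{1/2})+f(-q^{1/2})
\]
at $\infty$ has twice the order of the pole of $f$. So $T_2f$, as a rational
function of $f$, has a double pole at infinity. But this rational function is
odd, because $T_2$ commutes with $w$. This is a contradiction.

b) Suppose that $Y$ has genus at least $d-1$. View $k(Y)$ inside $k(X)$ through
$\alpha$, and let $D$ be the polar divisor of $f$. The norms $\Nm_\alpha(f-a)$,
for $a\in k$, lie in $H^0(Y_k,\alpha_*D)$, and a general one has degree $d$.
Call it $h$. By the assumption on the genus this space has dimension at most
$2$, so it is spanned by $1$ and $h$. Thus $\Nm_\alpha$ maps $k(f)$ into
$k(h)$.

In particular the characteristic polynomial of $f$ over $k(Y)$ has coefficients
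in $k(h)$, so $[k(f,h):k(h)]\le m$. As $[k(X):k(h)]=md$, this forces
$h\in k(f)$. Now $\beta=\alpha\circ w_\ell$ for an automorphism $w_\ell$ of
$X$, so $h\circ\beta\in k(f)$ as well. Taking norms gives $\Phi_h\in k(h)[s]$.
By Lemma \ref{rigid} the fibre of $h$ through $0$ is cuspidal, and hence so is
that of $f$. This contradicts the claim.
\end{proof}

For $p=2$ we use Ogg's argument \cite{Ogg}, twisted by a diamond operator as in
\cite{Poonen}.

\begin{lemma}\label{two}
Let $p=2$ and let $f\in k(X)$ be exceptional of degree $d$. Then $\mu\le60d$
(so $g\le5d$) and $\#A\le3$. If $X=X_0(N)$, then $N$ is a prime power.
\end{lemma}

\begin{proof}
The field $k(f)$ is Galois stable and every conic over $\F_2$ has a point, so
we may take $f$ to be defined over $\F_2$. Then $A$ embeds in
$\PGL_2(\F_2)\cong S_3$, and so does the Atkin--Lehner group if $X=X_0(N)$.
This gives the last two assertions.

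The curve $y^2+y=x^3$ has $24$ automorphisms, and its Frobenius over $\F_4$ is
$-2$. So at least $\mu/12$ points of $X_k$ lie above it, and on them the
Frobenius of $\F_4$ acts as $\dia2$. Their images under $f$ satisfy $t^4=M(t)$
for a fixed M\"obius transformation $M$. This equation has at most $5$
solutions in $\PP^1(k)$.
\end{proof}

\subsection{Fixed points}
Let $f\in k(X)$ have degree $d$. On $X_k\times X_k$, write the divisor
$\{f(x)=f(y)\}$ as $\delta+R$, with $\delta$ the diagonal and $R\ge0$. If an
effective divisor $Z$ of bidegree $(m,m)$ has no component in common with it,
then
\begin{equation}\label{int}
Z\cdot\delta=2dm-Z\cdot R\le2dm.
\end{equation}

\begin{lemma}\label{fix}
Let $g\ge2$, and let $\sigma$ be a modular automorphism that preserves $k(f)$
and moves $f$.
\begin{itemize}
\item[a)] We have $\nu(\sigma)\le2d$. If equality holds, every $\sigma$-stable
fibre consists of $d$ distinct fixed points.
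\item[b)] If $\sigma$ has prime order different from $d$, then $\nu(\sigma)>0$.
\item[c)] If $p$ is odd and $\sigma$ lies in a Klein four-group acting
faithfully on $k(f)$, then $g\equiv d-1\pmod2$.
\item[d)] Let $p$ be odd and $f$ exceptional. Suppose that $\sigma$ has prime
order $n\mid N$ and fixes only cusps. Then $\nu(\sigma)<2d$ and $n\le d$, and
$\sigma$ is not the square of an automorphism of order $4$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Apply \eqref{int} to the graph of $\sigma$. In the case of equality,
$(x,\sigma x)\notin R$ for all $x$. For $x$ in a stable fibre, this means that
$\sigma x=x$ and that $f$ is unramified at $x$.

b) There is a stable fibre, and its degree is not divisible by the order of
$\sigma$.

c) Arrange that $f\circ\sigma=-f$. Then $f$ has odd order at every fixed point
of $\sigma$. So the number of fixed points in each of the two stable fibres is
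congruent to $d$ modulo $2$. The other two involutions swap these fibres,
whence $\nu(\sigma)\equiv2d\pmod4$. By Riemann--Hurwitz,
$\nu(\sigma)\equiv2g+2\pmod4$.

d) As $n\ne p$, there are two stable fibres. By (E2) they cannot both be fixed
pointwise. They would be if $\nu(\sigma)=2d$, by a), and also if $n>d$. A
square root of $\sigma$ of order $4$ would preserve both fibres and act on each
with order at most $2$, with the same consequence.
\end{proof}

\begin{lemma}\label{hecke}
For every $p\nmid N$, the curve $X_0(N)_k$ has no function of degree $2$ if
$N\in\{43,67,73,97\}$, and none of degree $3$ if
$N\in\{76,97,109,157,163,193\}$.
\end{lemma}

\begin{proof}
Let $f$ be such a function, of degree $d$. Take $\ell$ from the table below,
and put $Q=N$, except that $Q=19$ for $N=76$. Let $Z$ be the image of
$X_0(\ell N)$ in $X_0(N)^2$ under
$(\alpha,\alpha w_{\ell Q})=(\alpha,w_Q\beta)$. Then
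$Z\cdot\delta\ge\nu(w_{\ell Q})$ over $\C$, and so also over $k$.

The divisor $Z_k$ is irreducible if $p\ne\ell$. If $p=\ell$ it is, up to $w_Q$,
the graph of Frobenius plus its transpose. In either case, a component inside
$\delta+R$ would give $f(q)=M(f(q^\ell))$ with $M$ a M\"obius transformation.
Comparing ramification indices at $q=0$ shows that this is impossible. So
\eqref{int} gives $\nu(w_{\ell Q})\le2d(\ell+1)$, which the table contradicts.
\[
\begin{array}{c|ccccccccc}
N&43&67&73&76&97&109&157&163&193\\\hline
\ell&5&2&2&5&2&11&2&2&2\\
\nu(w_{\ell Q})&28&14&16&48&20&76&26&22&20
\end{array}
\]
The entries come from \eqref{fricke}, except for $48=4h(-95)+2h(-380)$. Here
$4$ and $2$ count the cyclic subgroups of order $4$ stable under $\sqrt{-95}$.
\end{proof}

\section{Checking individual curves for all \texorpdfstring{$p$}{p}}

\subsection{The hyperelliptic case}

\begin{proposition}\label{c37}
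The curve $X=[37,2]$ is hyperelliptic over $k$ if and only if $p=2$.
\end{proposition}

\begin{proof}
Here $g=4$, the generator $\sigma$ of $A$ has $\nu(\sigma)=2$, and
$G=\dia{\sigma,w}$ is a Klein four-group. The quotient $X/G=X_0(37)/w$ is the
elliptic curve $E\colon y^2+y=x^3-x$. In particular $G$ contains no
hyperelliptic involution, and Lemma \ref{fix}~c) rules out odd $p$.

Let $p=2$. Then $\sigma$ has a single fixed point, which is therefore fixed by
$G$. Each involution contributes at least $2$ to the different of $X_k\to E_k$
at this point, and the different has degree $2g-2=6$. So each of the three
intermediate double covers of $E_k$ is branched only at the image $O$ of this
point, with conductor $2$.

The curve $E_k$ is supersingular, so we may write it as $y^2+y=x^3$ with origin
$O$. Put $t=x/y$; then $x-t^{-2}$ is regular at $O$. Locally at $O$, each of
our double covers has the form $z^2+z=c/t$, which is equivalent to
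$z^2+z=c^2x$. As $E_k$ has no connected \'etale double cover, the latter
equation defines the cover globally. Thus $k(X)=k(x,y,z_1,z_2)$ with
$z_i^2+z_i=c_i^2x$ and $c_i\neq0$. The subfield $k(z_1,z_2)$ has index $2$. It
is rational, since $(z_1,z_2)$ lies on the conic
$c_2^2(z_1^2+z_1)=c_1^2(z_2^2+z_2)$.
\end{proof}

The rest of this section is needed only for Theorem \ref{t2}.

\subsection{Trigonality and cusp forms}
We identify cusp forms of weight $2$ with regular differentials.

\begin{lemma}\label{quadric}
Suppose that $X_k$ has a function $f$ of degree $3$. Let $u,v\in k(X)$, and let
$\omega\ne0$ be a differential such that $\omega$, $u\omega$, $v\omega$ and
$uv\omega$ are regular. Then $3$ divides $\deg u$ or $\deg v$.
\end{lemma}

\begin{proof}
Since $g>0$, the extension $k(X)/k(f)$ is separable. So
$(a,b)\mapsto\Tr(ab\,\omega)$ is a non-degenerate pairing on the
three-dimensional $k(f)$-space $k(X)$. Regular differentials have trace zero,
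as $\PP^1$ has none. Hence the spans of $1,u$ and of $1,v$ are orthogonal. One
of them has dimension $1$, so $u$ or $v$ lies in $k(f)$.
\end{proof}

\begin{proposition}\label{units}
Neither $X_0(121)$ nor $[53,2]$ has a function of degree $3$ over $k$.
\end{proposition}

\begin{proof}
We construct $\omega,u,v$ in characteristic $0$, with the divisors of $u$ and
$v$ supported on the cusps. After scaling, they reduce to $X_k$, and $u,v$ keep
their degrees. On $X_0(121)$ take $\omega=\eta(\tau)^2\eta(11\tau)^2$ and
$u=v=\eta(121\tau)/\eta(\tau)$, which has divisor $5(\infty)-5(0)$. Both
$\omega$ and $u^2\omega=\omega(11\tau)$ are cusp forms, hence so is $u\omega$,
and Lemma \ref{quadric} applies.

For $[53,2]$ we use the Klein forms $\mathfrak k_r$, for
$r\in\Q^2\setminus\Z^2$ \cite[Chapters 2 and 3]{KL}. They have no zeros or
poles in the upper half plane, satisfy
$\mathfrak k_r|_{-1}\gamma=\mathfrak k_{r\gamma}$, and depend up to a scalar
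only on $\pm r$ modulo $\Z^2$. For $0\le r_1<1$ the order of $\mathfrak k_r$ in
$q$ is $r_1(r_1-1)/2$. For odd $N$, a product of forms $\mathfrak k_{(0,a/N)}$
is modular for $\Gamma_1(N)$ if $N\mid\sum a^2$.

Let $S_1$ and $S_2$ be the squares and the non-squares modulo $53$ in
$\{1,\dots,26\}$, and put
\[
\phi_i=\eta^{-24}\prod_{a\in S_i}\mathfrak k_{(0,a/53)}^{-1}.
\]
These forms have weight $1$ for $\Gamma_1(53)$. Up to scalars, a diamond
operator $\dia a$ fixes both if $a$ is a square and swaps them otherwise. So
the squares act on both by the same character, and $w$ inverts this character.
The sum $\sum_{a\in S_i}a(53-a)/106$ equals $55$ for $i=1$ and $62$ for $i=2$.
Hence $\phi_1$ and $\phi_2$ have orders $(2,9)$ and $(9,2)$ at the two cusps
above $0$, and order $-1$ at the two cusps above $\infty$. The four products
$\phi_i\cdot(\phi_j|w)$ are therefore cusp forms on $[53,2]$. Apply Lemma
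\ref{quadric} to $u=\phi_1/\phi_2$ and $v=u\circ w$, both of degree $7$.
\end{proof}

The forms $x_i$, $y_i$ and $z$ in the next two proofs are those of the
appendix.

\begin{proposition}\label{five}
For $N\in\{67,73\}$, the curve $X_0(N)_k$ has a function of degree $3$ if and
only if $(N,p)=(73,2)$.
\end{proposition}

\begin{proof}
Here $g=5$. We have $x_1y_2=x_2y_1$ and
\begin{equation}\label{rel}
\frac{y_1y_2-x_1x_2}{4}=
\begin{cases}
2y_2^2-z(y_1+y_2+z)&\text{if }N=67,\\
z(2y_1+y_2+2z)&\text{if }N=73.
\end{cases}
\end{equation}
It suffices to check these identities up to $q^{10}$. Indeed, the difference of
the two sides is then a $w$-eigenvector in $H^0(\Omega^{\otimes2})$ vanishing
to order at least $9$ at both cusps, while $\deg\Omega^{\otimes2}=16$.

Put $e_i=(y_i-x_i)/2$. These forms are $p$-integral, because their first
$9=2g-1$ coefficients are. The table shows that $x_1,x_2,e_1,e_2,z$ stay
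independent modulo every $p$. Put $u=x_2/x_1$ and $v=e_1/x_1=e_2/x_2$, and note
that the left side of \eqref{rel} is $e_1(x_2+e_2)$. In characteristic $0$ we
have $\deg u=4$, since $X_0(N)/w$ has genus $2$. So $x_1$ and $x_2$ have four
common zeros, and $\deg v\le4$. Both degrees are then at most $4$ over $k$.

Let $(N,p)\ne(73,2)$. By \eqref{rel}, a common zero of $x_1,x_2,e_1,e_2$ on
$X_k$ would be a zero of $z$, and thus a base point of the canonical system. So
$x_1,ux_1,vx_1,uvx_1$ have no common zero, which means that $\deg u+\deg v=8$.
Both degrees are $4$, and Lemma \ref{quadric} applies.

Let $(N,p)=(73,2)$. Now \eqref{rel} reads $ve_1=z+e_1$. So $x_1,x_2,e_1$ all
vanish on the polar divisor $D\neq0$ of $v$, and $h^0(D)\ge\deg D-1$ by
Riemann--Roch. The curve is not hyperelliptic by Lemma \ref{hecke}, so
$\deg D\ge3$, and Clifford's theorem excludes $\deg D=4$. Hence $\deg v=3$.
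\end{proof}

\begin{proposition}\label{six}
Neither $X_0(169)$ nor $[61,2]$ has an exceptional function of degree~$3$.
\end{proposition}

\begin{proof}
Note that $\nu(169)=\nu(61)=6$. First let $p=2$. Lemma \ref{two} excludes
$X_0(169)$, for which $\mu=182$. On $[61,2]$ let $A=\dia\sigma$. By
\eqref{mean} and Lemma \ref{fix}~a), $\nu(w)=\nu(\sigma w)=6$. In
characteristic $2$, commuting involutions of $\PP^1$ have the same fixed point.
The three points above it are fixed by $w$ and $\sigma w$, hence by $\sigma$.
But $\nu(\sigma)=2$.

Now let $p$ be odd. Taking $A$-invariants, we get a function $f$ of degree $3$
on $X_0(N)_k$ with $k(f)$ stable under $w$. Arrange that $f\circ w=-f$. By
Lemma \ref{fix}~a), the zeros and poles of $f$ are simple and fixed by $w$.
Invariant differentials vanish at such points, so each $f^{\pm1}x_i$ is a linear
combination of the $y_j$.

For $N=61$, comparing coefficients up to $q^8$ as above gives
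$x_1^2=y_1^2-4y_2^2-4y_3^2$. The $y_j$ satisfy no quadratic relation, as they
embed the elliptic curve $X_0(61)_k/w$ as a plane cubic. So
$x_1^2=(fx_1)(f^{-1}x_1)$ factors a quadratic form of rank $3$, which is
impossible.

For $N=169$, scale $f$ so that $f(\infty)=1$, and put $s=f-f^{-1}$. Then $sx_2$
lies in the span of $y_3,y_4,y_5$, and $sx_3$ in the span of $y_4,y_5$. The
identity $x_3(sx_2)=x_2(sx_3)$ is a non-trivial linear relation among $x_3y_3$,
$x_3y_4$, $x_3y_5$, $x_2y_4$, $x_2y_5$. But their coefficients at
$q^6,\dots,q^{10}$ have determinant
\[
\begin{vmatrix}
1&-1&-1&0&-1\\0&1&-1&-2&0\\0&0&1&-2&0\\1&0&-3&-1&2\\0&1&-1&-2&2
\end{vmatrix}=-2.\qedhere
\]
\end{proof}

\subsection{Trigonality and diamond operators}

\begin{proposition}\label{cyclic}
None of $[19,9]$, $[37,6]$, $[37,9]$ has an exceptional function of degree $3$.
\end{proposition}

\begin{proof}
The group $A$ is generated by $\dia2$. An element of composite order in
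$\PGL_2(k)$ is diagonalizable, so we may take $f\circ\dia2=\zeta f$ with
$\zeta\ne1$. Also $p\ne2$ by Lemma \ref{two}. The function $F=(T_2f)/f$ is
$A$-invariant and has degree at most $9+3=12$ on $X$.

For $[37,6]$ we can do better. The involution in $A$ has six fixed points, all
above $j=1728$. By Lemma \ref{fix}~a), the polar divisor $D$ of $f$ consists of
three of them. The endomorphism $1+i$ is a $2$-isogeny from each point of $D$
to a diamond translate of it. Hence $D\le\alpha_*\beta^*D$, and $\deg F\le9$.

In all cases $F$ has degree less than $2$ on $X_0(N)$, which has positive
genus. So $F$ is constant. Since $A$ acts freely on the cusps, none of them is
a zero or pole of $f$. Evaluating at the cusps $(\Tate(q),\zeta_N)$ and
$(\Tate(q^N),q)$ gives $F=2+\zeta$ and $F=1+2\zeta$. Thus $\zeta=1$, a
contradiction.
\end{proof}

\begin{proposition}\label{three}
For $N\in\{31,36,43,45,61\}$, the curve $[N,3]$ has no exceptional function of
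degree $3$.
\end{proposition}

\begin{proof}
Let $A=\dia\sigma$. For $N=36,45$, the fixed points of $\sigma$ are six,
respectively four, cusps, and $p\ne2$ (for $N=45$ by Lemma \ref{two}). For the
other levels $\nu(\sigma)=2$. A fibre containing a fixed point is fixed
pointwise, since it has at most two other points.

Let $p\ne3$ and take $f\circ\sigma=\zeta_3f$. At a fixed point the order of $f$
is prime to $3$, so its fibre has at least two points. As $w$ inverts $\sigma$,
it swaps the two stable fibres. So both are fixed pointwise and
$\nu(\sigma)\ge4$. This contradicts either (E2) or $\nu(\sigma)=2$.

Let $p=3$, so that $N\in\{31,43,61\}$. Then $\sigma$ has a single fixed point.
It is alone in its fibre and is fixed by $w$. Let $\rho$ be its image on
$X_0(N)$. A generator of $k(f)^A$ is a function of degree $3$ on $X_0(N)_k$
with the $w$-stable fibre $3\rho$. Since $\nu(31)=\nu(61)=6$, Lemma
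\ref{fix}~a) leaves only $N=43$. Then $w$ has four fixed points, and the three
other than $\rho$ form the second stable fibre.

The fixed divisor of $w$ is $x+T_2x$, where $x$ is the rational point with
complex multiplication of discriminant $-43$. Hence $4\rho\sim x+T_2x$. The
point $\rho$ has an automorphism of order $3$, which permutes the subgroups of
order $2$ cyclically, so $T_2\rho$ is three times a point. As $x+T_2x$ is
reduced and contains $\rho$, we get $\rho\ne x$ and $\rho\le T_2x$. Therefore
$T_2\rho=3x$.

Let $\pi$ be the quotient map to $E=X_0(43)/w\colon y^2+y=x^3+x^2$, with the
cusps mapping to $0$. This curve has $a_2=-2$ and $\#E(\F_3)=6$. Our two
relations become $4\pi(\rho)=-\pi(x)$ and $-2\pi(\rho)=3\pi(x)$. Thus
$5\pi(x)=0$ in $E(\F_3)$. So $\pi(x)=0$ and $x$ reduces to a cusp, which is
absurd.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

By Proposition \ref{c37}, the curve $[37,2]$ has gonality $2$ for $p=2$ and
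larger gonality for $p=3$, hence over $\C$. By Lemma \ref{hecke} and
Proposition \ref{five}, the same holds for $X_0(73)$ with gonality $3$. In view
of Lemma \ref{lift}, it remains to show that there are no other exceptional
functions.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f$ be exceptional of degree $2$. Then $\nu(N)\le4$ by \eqref{mean} and
Lemma \ref{fix}~a). If $p$ is odd, Proposition \ref{main}~a) gives
$3\le g\le5$, with $g=3$ for even $N$. If $p=2$, the conditions of Lemma
\ref{two} hold. The curves that satisfy these constraints are $[37,2]$ and
those listed below. The first three groups occur only for odd $p$.
\begin{enumerate}
\item $X_0(N)$ for $N=30,33,34,57$. Apply Proposition \ref{main}~b) with
$Y=X_0(M)$ for $M=15,11,17,19$.
\item $X_0(N)$ for $N=40,48,64$, and $[20,4]$, $[24,2]$, $[25,5]$, $[36,2]$.
Take $\tau\mapsto\tau+\frac12$ on the first three curves and a diamond operator
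of prime order on the others. Its fixed points are four cusps, contrary to
Lemma \ref{fix}~d).
\item $X_0(45)$, $[45,2]$, $[49,3]$. Take $\tau\mapsto\tau+\frac1n$ with
$n=3,3,7$. The quotients $X_0(15)$, $X_1(15)$, $X_1(7)$ have no elliptic
points, so only cusps are fixed. This again contradicts Lemma \ref{fix}~d).
\item $X_0(N)$ for $N=43,67,73,97$. Apply Lemma \ref{hecke}.
\item $[17,8]$, $[21,3]$, $[21,6]$, $[33,2]$. These contradict Lemma
\ref{fix}~a). The diamond involution of $[17,8]$ has eight fixed points. So do
the hyperelliptic involutions $w_3$ of $[21,3]$ \cite{JK} and $w_{11}$ of
$X_0(33)$ \cite{Ogg}, and \eqref{mean} applies to their lifts.
\item $[37,3]$. The group $A$ acts freely, contrary to Lemma \ref{fix}~b).
\end{enumerate}
Hence $X=[37,2]$, and $p=2$ by Proposition \ref{c37}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $f$ be exceptional of degree $3$. By Proposition \ref{main}~a) and Lemma
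\ref{two},
\begin{equation}\label{range}
5\le g\le16,\qquad\text{and $g\le10$ if $N$ is even.}
\end{equation}

Suppose first that $X=X_0(N)$ with $N$ a prime power. Then $N<200$ by
\eqref{range}, and the condition $\nu(N)\le6$ leaves
\[
N\in\{67,73,97,109,121,157,163,169,193\}.
\]
Lemma \ref{hecke} and Propositions \ref{units}, \ref{five} and \ref{six} show
that $(N,p)=(73,2)$.

Suppose next that $X=X_0(N)$ with $N$ not a prime power. Then $p$ is odd by
Lemma \ref{two}, and $g$ is even by Lemma \ref{fix}~c), so
$\nu(N)\equiv2\pmod4$. By \eqref{fricke} and Gauss's genus theory, $N$ is $2$
or $4$ times an odd prime power. Now \eqref{range} leaves
$N\in\{58,74,76,86,92,108\}$. Proposition \ref{main}~b) with $\ell=2$ excludes
$58$, $74$ and $86$, and Lemma \ref{hecke} excludes $76$. The last two curves
have genus $10$ and violate \eqref{CS}, because of the maps
$X_0(92)\to X_0(46)/w_{23}\cong\PP^1$ and $X_0(108)\to X_0(36)$, of degrees $4$
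and $3$.

Finally suppose that $A\ne1$, and choose such an example with $\#A$ minimal.
For $B\le A$, a generator of $k(f)^B$ has degree $3$ on $X/B$ and inherits (E1)
and (E2). So every proper quotient $X/B$ has genus at most $4$, unless
$(N,p)=(73,2)$. In that case $X=[73,2]$ by Lemma \ref{two}. Moreover, by
\eqref{CS}, the curve $X_0(N)$ is not hyperelliptic of genus at least $3$. This
excludes $N=30,33,35,39,40,41,47,48$ \cite{Ogg}. Together with \eqref{range},
these conditions leave the following curves.
\begin{enumerate}
\item $[21,6]$, $[22,5]$, $[23,11]$, $[24,4]$, $[29,7]$, $[31,5]$, $[34,2]$,
$[43,7]$, $[45,2]$, $[61,5]$, $[64,2]$, $[73,2]$. A diamond operator of prime
order other than $3$ has no fixed point, contrary to Lemma \ref{fix}~b).
\item $[17,8]$, $[32,4]$, $[27,9]$, $[38,3]$, $[54,3]$, $[81,3]$, $[25,10]$.
These violate \eqref{CS}. The first two have genus $5$ and are double covers of
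the genus $1$ curves $[17,4]$ and $[32,2]$. The next four have genus at least
$10$ and are triple covers of one of the genus $1$ curves $[19,3]$ and
$[27,3]$. The last has genus $12$ and degree $5$ over $[25,2]\cong\PP^1$.
\item $[26,6]$. Apply Proposition \ref{main}~b) with $Y=X_1(13)$.
\item $[28,6]$, $[44,2]$. The diamond involution fixes only cusps. It has six
fixed points on the first curve. On the second it is the square of the
automorphism $\left(\begin{smallmatrix}4&1\\44&12\end{smallmatrix}\right)$.
Both contradict Lemma \ref{fix}~d).
\item $[53,2]$, $[61,2]$, and the curves of Propositions \ref{cyclic} and
\ref{three}. These are excluded by Propositions \ref{units}, \ref{six},
\ref{cyclic} and \ref{three}.
\end{enumerate}
So $A\ne1$ is impossible.
\end{proof}

\appendix
\section{Fourier coefficients}

The tables give $a_1,\dots,a_9$ for a basis of $S_2(\Gamma_0(N))$ with
coefficients in $\Z[1/N]$. The basis elements are linear combinations of the
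newforms listed in \cite{LMFDB}. The forms $x_i$ are invariant under $w$, and
the forms $y_i$ and $z$ are anti-invariant. Each of the two families is in
echelon form, so for odd $p\nmid N$ they reduce to bases of the two eigenspaces
of $w$ on $H^0(X_0(N)_k,\Omega)$.

{\scriptsize\setlength{\arraycolsep}{3pt}
\[
\begin{array}[t]{cc|rrrrrrrrr}
N&&a_1&a_2&a_3&a_4&a_5&a_6&a_7&a_8&a_9\\\hline
67&x_1&1&0&-3&-3&-3&1&4&3&5\\
&x_2&0&1&-1&-3&0&0&3&4&3\\
&y_1&1&2&1&-1&-1&-1&-2&-3&1\\
&y_2&0&1&1&-1&-2&0&-1&-2&1\\
&z&0&0&1&-1&-1&1&0&-1&0\\\hline
73&x_1&1&0&-3&-3&0&1&-3&3&5\\
&x_2&0&1&-1&-3&1&0&0&4&3\\
&y_1&1&0&1&-1&2&-1&1&-1&-1\\
&y_2&0&1&-1&1&-1&0&0&0&-1\\
&z&0&0&0&1&-1&-1&-1&2&1
\end{array}
\qquad
\begin{array}[t]{cc|rrrrrrrrr}
N&&a_1&a_2&a_3&a_4&a_5&a_6&a_7&a_8&a_9\\\hline
61&x_1&1&-1&-2&-1&-3&2&1&3&1\\
&y_1&1&-1&0&1&3&-2&1&3&-3\\
&y_2&0&1&0&0&-2&0&-1&-1&2\\
&y_3&0&0&1&-1&-1&1&-1&-1&2\\\hline
169&x_1&1&0&0&-2&-2&-1&-3&1&-1\\
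&x_2&0&1&0&-2&0&-1&-2&1&1\\
&x_3&0&0&1&-1&-1&0&-1&2&-1\\
&y_1&1&0&2&1&0&0&0&0&1\\
&y_2&0&1&0&0&-1&2&0&-1&0\\
&y_3&0&0&1&0&0&0&0&-1&0\\
&y_4&0&0&0&1&0&-1&-1&1&0\\
&y_5&0&0&0&0&1&-1&0&0&-1
\end{array}
\]}

\end{document}
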